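\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\dd}{d'd''}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Chern forms on Berkovich spaces]{Chern forms and Green forms on Berkovich spaces via flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Berkovich space, $\delta$-form, metrized vector bundle, Chern--Weil theory, Bott--Chern class, Poincar\'e--Lelong formula, Arakelov geometry}

\begin{abstract}
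We construct canonical Chern $\delta$-forms for vector bundles of any rank with piecewise smooth metric on a Berkovich space. The Whitney formula holds for them at the level of forms, for every exact sequence with its induced metrics, and this characterises them. We use them to attach a Green $\delta$-form to the zero locus of a regular section of a metrized vector bundle, answering a question of Mihatsch. For a class of metrics which contains all formal metrics we construct Bott--Chern classes and show that a change of metric alters the Chern forms by a $\dd$-exact form. We also obtain Chern currents for a class of continuous metrics. The examples include model metrics, where we recover intersection numbers on the special fibre.
\end{abstract}

\maketitle

\section{Introduction}

Arakelov geometry at an archimedean place rests on three constructions for a hermitian vector bundle. These are its Chern forms, the Bott--Chern classes which record a change of metric \cite{BC}, and the Green current of the zero locus of a regular section \cite{BiGS,And}. At a non-archimedean place there is by now a comparable differential calculus. Chambert-Loir and Ducros \cite{CLD} introduced real forms and currents on Berkovich spaces, and Gubler and K\"unnemann \cite{GK} enlarged the smooth forms to an algebra of `$\delta$-forms' in which a model line bundle has a first Chern form. We use the version due to Mihatsch \cite{Mih1,Mih2}, which applies to good analytic spaces without boundary. See \cite{Cai,BGK} for later developments.

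The curvature in this calculus is that of a line bundle. In higher rank an ultrametric norm is not a matrix-valued function, so there is no evident connection whose curvature could be put into an invariant polynomial. The closest result we know is Mihatsch's theorem that if $Z$ is cut out by a regular sequence $f_1,\dots,f_r$ and $\phi=\min_i(-\log|f_i|)$, then $(-1)^{r-1}\phi(\dd\phi)^{r-1}$ is a Green form for $Z$. This concerns the trivial bundle with its trivial metric. He asks in \cite[\S1.4]{Mih2} whether it extends to a construction of a Green $\delta$-form from a metrized vector bundle $(E,v)$ and a regular section $s$.

In this paper we construct the Chern forms and answer this question. Locally $E$ has a complete flag, the graded pieces are metrized line bundles $L_1,\dots,L_r$, and we set
\[
c(E,v)=\prod_{i=1}^r\bigl(1+c_1(L_i,v)\bigr).
\]
Over the complex numbers this expression depends on the flag, through the second fundamental forms. We show that for an ultrametric norm it does not. The reason is that two line subbundles are isometric near any point at which they fail to be orthogonal. The Green form of a regular section with zero locus $Z$ is then
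\[
g=-\log\|s\|\;c_{r-1}(E/\CO s,v),\qquad \dd[g]=[c_r(E,v)]-\delta_Z.
\]
It has the shape of the logarithmic term in the complex formulae of \cite{BC,And}, with no further correction.

There are two other kinds of earlier work. Bloch, Gillet and Soul\'e \cite{BlGS,GS} define a `form' over a discrete valuation ring to be a limit of Chow classes on special fibres, so that a bundle on a model has Chern forms by definition. On the combinatorial side there are Chern classes of tropical vector bundles \cite{All}, and piecewise polynomial descriptions of Chern classes for toric bundles \cite{Pay} and matroids \cite{BEST}. Our construction is local on the analytic space and needs neither a model nor a torus action.

The paper is arranged as follows. Section~\ref{secpre} lists the facts about $\delta$-forms that we use and defines our classes of metrics. Section~\ref{secchern} constructs the Chern forms in Theorem~\ref{thmchern}. Section~\ref{sectrans} treats a change of metric. The global statement there, Theorem~\ref{thmbc}, is proved for what we call elementary metrics, which include formal metrics and their twists by piecewise smooth functions. Section~\ref{secgreen} answers Mihatsch's question in Theorem~\ref{thmgreen}, for all piecewise smooth metrics. Section~\ref{seccont} extends the Chern forms, as currents, to metrics of lower regularity. We end in Section~\ref{secex} with model metrics and two explicit computations.

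\section{Preliminaries}\label{secpre}

Let $k$ be a complete non-archimedean field. A \emph{space} is a good Hausdorff $k$-analytic space of pure dimension and without boundary. Throughout, $X$ is a space of dimension $n$. We write $\CH(x)$ for the completed residue field at $x$ and $\nu(f)=-\log|f|$. A function on $X$ is linear, piecewise linear or piecewise smooth if it is locally of the form $\Phi(\nu(f_1),\dots,\nu(f_m))$, where the $f_i$ are units and $\Phi:\R^m\to\R$ is respectively affine, piecewise affine or piecewise smooth for a polyhedral decomposition. Real slopes are allowed.

We need the following properties of the sheaf $B$ of $\delta$-forms from \cite{Mih1,Mih2}.

\begin{enumerate}
\item[(D1)] $B=\bigoplus B^{p,q}$ is a sheaf of graded-commutative algebras with anticommuting differentials $d',d''$ obeying the Leibniz rule. Pull-back along any morphism of spaces respects this structure. The sections of $B^{0,0}$ are the piecewise smooth functions, and $\dd$ kills linear functions.
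\item[(D2)] A $\delta$-form is a compatible family of polyhedral currents $\sum_\sigma\alpha_\sigma\wedge[\sigma]$ on the skeleta of $X$. Multiplication by a piecewise smooth function multiplies each coefficient $\alpha_\sigma$ by that function.
\item[(D3)] Compactly supported $(n,n)$-forms have an integral, which can be computed on any open set containing the support. It vanishes on $d'$ and $d''$ of compactly supported forms.
\item[(D4)] A form of bidegree $(p,p)$ vanishes on a neighbourhood of any Zariski closed subset of dimension less than $p$.
\item[(D5)] If $Z$ is defined by a regular sequence $f_1,\dots,f_r$ and $\phi=\min_i\nu(f_i)$, then for every compactly supported $\eta\in B^{n-r,n-r}(X)$,
\[
\int_{X\setminus Z}(-1)^{r-1}\phi(\dd\phi)^{r-1}\wedge\dd\eta=-\int_Z\eta.
\]
\end{enumerate}
The integrand on the left in (D5) has compact support by (D4). We call a form \emph{closed} if both $d'$ and $d''$ kill it. For forms $p,q$ of even degree we write
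\begin{equation}\label{bracket}
[p,q]=p\wedge\dd q-q\wedge\dd p=d'(p\wedge d''q)+d''(q\wedge d'p).
\end{equation}

\begin{lemma}\label{lemvan}
Let $\psi$ be a piecewise smooth function and $\omega$ a $\delta$-form which vanishes on the open set $\{\psi\ne0\}$. Then $\psi\omega=0$. If $\omega$ is closed then also $\dd\psi\wedge\omega=0$.
\end{lemma}
\begin{proof}
On a skeleton, each coefficient $\alpha_\sigma$ of $\omega$ vanishes on $\sigma\cap\{\psi\neq0\}$. Hence $\psi\alpha_\sigma=0$, and $\psi\omega=0$ by (D2). Applying $\dd$ gives the second claim.
\end{proof}

A \emph{cutoff} is a compactly supported piecewise linear function $\rho:X\to[0,1]$. Every point $x$ has cutoffs of arbitrarily small support which equal $1$ near $x$. Indeed, inside an affinoid neighbourhood a basis of neighbourhoods of $x$ is given by confining finitely many $\nu(f_i)$ to open intervals of $\R\cup\{\infty\}$, and we take a minimum of trapezoidal functions of these $\nu(f_i)$. Products of cutoffs and their complements give partitions of unity near any compact set.

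Next we recall norms, written additively as $v=-\log\|\ \|$. A norm on a finite-dimensional vector space $V$ over a complete valued field is a map $v:V\to\R\cup\{\infty\}$, infinite only at $0$, such that
\[
v(\lambda e)=\nu(\lambda)+v(e),\qquad v(e+e')\ge\min(v(e),v(e')).
\]
Subspaces and quotients inherit norms, the latter by taking the supremum over representatives. If $v$ has an orthogonal basis then it has one adapted to any given flag. Norms on duals, tensor products, exterior powers and scalar extensions are then defined by declaring the induced bases orthogonal. Every norm is a uniform limit of such norms, and the constructions extend by continuity; see \cite[\S\S1--2]{BE}. They commute with scalar extension, and tensor and exterior products preserve isometric embeddings. If $W\subseteq V$ and $\sigma$ spans $\det W$, then in $\Lambda^j(V/W)$ we have
\begin{equation}\label{quot}
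v(\bar e_1\wedge\dots\wedge\bar e_j)=v(e_1\wedge\dots\wedge e_j\wedge\sigma)-v(\sigma).
\end{equation}

A \emph{metric} $v$ on a vector bundle $E$ is a norm on each fibre $E\otimes\CH(x)$ such that $v(s_1\wedge\dots\wedge s_j)$ is continuous whenever $s_1,\dots,s_j$ are pointwise independent local sections. We pull back the norms by scalar extension, and use the same letter for all induced norms.

\begin{definition}\label{defmet}
A metric $v$ on $E$ is \emph{piecewise smooth} if $v(s_1\wedge\dots\wedge s_j)$ is piecewise smooth for all pointwise independent local sections of any pull-back of $E$ to a space. It is \emph{elementary} if locally
\begin{equation}\label{elem}
v(e)=\phi+\min_a\bigl(\nu(\ell_a(e))+\phi_a\bigr)
\end{equation}
for finitely many sections $\ell_a$ generating $E^\vee$, piecewise linear functions $\phi_a$ and a piecewise smooth function $\phi$. It is \emph{piecewise linear} if we can take $\phi=0$.
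\end{definition}

The first condition just asks that the determinant of every subbundle has a first Chern $\delta$-form. For line bundles the first two conditions agree, and we have
\[
c_1(L,v)=\dd v(s)
\]
for any local frame $s$.

\begin{lemma}\label{lemstab}
Pull-backs, subbundles, quotients and duals of piecewise smooth metrics are piecewise smooth. Elementary metrics are piecewise smooth, and tensor products of elementary metrics are elementary.
\end{lemma}
\begin{proof}
Pull-backs and subbundles are immediate, and quotients follow from (\ref{quot}). A subbundle $S\subseteq E^\vee$ is isometric to the dual of $E/S^\perp$, which deals with duals. Formula (\ref{elem}) says that $(\ell_a)$ embeds $E$ isometrically in an orthogonal sum of line bundles. This persists under pull-back and tensor product, and it gives
\begin{equation}\label{minors}
v(s_1\wedge\dots\wedge s_j)=j\phi+\min_{|A|=j}\Bigl(\nu\bigl(\det(\ell_a(s_i))_{a\in A,\,i\le j}\bigr)+\sum_{a\in A}\phi_a\Bigr).
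\end{equation}
Near any point we may discard the minors which vanish there, so the minimum is piecewise linear.
\end{proof}

A vector bundle on a formal model gives a metric of the kind in the next lemma.

\begin{lemma}\label{lemformal}
Suppose that each point has a neighbourhood which is a finite union of affinoid domains, over each of which $E$ has a frame that is orthonormal in every fibre. Then the metric is piecewise linear.
\end{lemma}
\begin{proof}
We work near $x$, and may assume that each domain $U_\alpha$ contains $x$. Let $\ell_{\alpha i}$ be the dual frame on $U_\alpha$. The image of $\CO_{X,x}$ is dense in $\CH(x)$, so we can approximate this frame at $x$ by one defined on a neighbourhood of $x$ in $X$. A close approximation is still orthonormal on $U_\alpha$ near $x$, and we use it instead. Put $\phi_{\alpha i}=-v(\ell_{\alpha i})$. By the definition of the dual norm,
\[
v(e)\le\min_i\bigl(\nu(\ell_{\alpha i}(e))+\phi_{\alpha i}\bigr),
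\]
with equality on $U_\alpha$. Taking the minimum over $\alpha$ gives (\ref{elem}) with $\phi=0$.

It remains to see that $\phi_{\alpha i}$ is piecewise linear. Near $x$, its restriction to each $U_\beta$ is a minimum of valuations of units on $X$. By the Gerritzen--Grauert theorem, $U_\beta$ is near $x$ a finite union of sets defined by non-strict linear inequalities in valuations of units. Let $t$ be the map to $\R^m$ given by the valuations of all these units. The image under $t$ of a small affinoid neighbourhood is a polyhedral set \cite{CLD}. Our expressions glue to a piecewise affine function on this set, which extends to $\R^m$.
\end{proof}

\section{Chern forms}\label{secchern}

We begin in rank two. Let $G$ be a metrized bundle of rank two with line subbundles $L,L'$, and let $\Delta$ be the closed set on which their fibres coincide. On $X\setminus\Delta$ put
\begin{equation}\label{psi}
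\psi=v(s\wedge s')-v(s)-v(s')\ \ge0,
\end{equation}
where $s,s'$ are local frames of $L,L'$. This does not depend on the frames.

\begin{lemma}\label{lemlines}
Near any point $x$ of $\Delta\cup\{\psi>0\}$ there are frames $s,s'$ of $L,L'$ with $v(s)=v(s')$. If $x\in\Delta$ then the germs of these frames can be chosen independently of the metric.
\end{lemma}
\begin{proof}
If $x\in\Delta$, the two lines already coincide over the residue field of $\CO_{X,x}$, so we can choose frames with $s(x)=s'(x)$. Write $s-s'=f_1e_1+f_2e_2$ in a frame of $G$. Then $v(s-s')\ge\min_i(\nu(f_i)+v(e_i))$, which tends to $\infty$ at $x$. Hence $v(s-s')>v(s)$ near $x$, and there $v(s')=v(s)$.

Now let $x\notin\Delta$ and $\psi(x)>0$. By (\ref{quot}), the class of $s'(x)$ modulo $L$ has norm $v(s')+\psi>v(s')$. So there is $\lambda\in\CH(x)$, necessarily nonzero, with $v(s'-\lambda s)>v(s')$ at $x$. This is an open condition on $\lambda$, so we may take $\lambda=f(x)$ for a unit $f$ defined near $x$. By continuity $v(s'-fs)>v(s')$ near $x$, and there $v(fs)=v(s')$.
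\end{proof}

Suppose that $v$ is piecewise smooth, and write
\[
a=c_1(L),\quad b=c_1(G/L),\quad a'=c_1(L'),\quad b'=c_1(G/L').
\]
Then $a+b=c_1(\det G)=a'+b'$. On $X\setminus\Delta$ we have
\begin{equation}\label{ab}
b=a'+\dd\psi,\qquad b'=a+\dd\psi,\qquad \psi\,(a-a')=0.
\end{equation}
The first two identities come from (\ref{quot}). The third follows from Lemma~\ref{lemvan}, since $a=a'$ on $\{\psi>0\}$ by Lemma~\ref{lemlines}.

\begin{corollary}\label{cortwo}
We have $(1+a)(1+b)=(1+a')(1+b')$ on $X$.
\end{corollary}
\begin{proof}
Near $\Delta$ we have $a=a'$ by Lemma~\ref{lemlines}, and hence $b=b'$. Away from $\Delta$,
\[
a\wedge b-a'\wedge b'=(a-a')\wedge\dd\psi=\dd\bigl(\psi(a-a')\bigr)=0.\qedhere
\]
\end{proof}

By a \emph{flag} in a bundle $E$ of rank $r$ we mean subbundles $0=F_0\subset F_1\subset\dots\subset F_r=E$ with $F_i$ of rank $i$. Two flags are \emph{adjacent} if they differ in at most one step, and \emph{linked} if a finite chain of adjacent flags joins them.

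\begin{lemma}\label{lemlink}
Any two flags are linked on some neighbourhood of any given point.
\end{lemma}
\begin{proof}
Choose frames adapted to the two flags near $x$. They differ by a matrix in $GL_r(\CO_{X,x})$. By Gaussian elimination over a local ring, this is a product of invertible upper triangular matrices and transpositions of neighbouring basis vectors. Applied to a frame, the former preserve its flag and the latter change one step. All the factors are defined near $x$.
\end{proof}

\begin{theorem}\label{thmchern}
There is a unique way to assign to each vector bundle with piecewise smooth metric a $\delta$-form $c(E,v)=\sum_jc_j(E,v)$ such that

{\rm (1)} $c$ commutes with pull-back;

{\rm (2)} $c(L,v)=1+c_1(L,v)$ for a line bundle $L$;

{\rm (3)} $c(E,v)=c(S,v)\wedge c(E/S,v)$ for every subbundle $S$.

\noindent
Here $c=1$ in rank zero. The form $c_j(E,v)$ is closed, has bidegree $(j,j)$ and vanishes for $j>\operatorname{rank}E$. We have $c_j(E^\vee)=(-1)^jc_j(E)$. For elementary metrics, the associated Chern character forms obey $\ch(E\otimes E')=\ch(E)\wedge\ch(E')$.
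\end{theorem}
\begin{proof}
On an open set where $E$ has a flag $F$, the conditions force
\begin{equation}\label{flag}
c(E,v)=\prod_{i=1}^r\bigl(1+x_i(v)\bigr),\qquad x_i(v)=c_1(F_i/F_{i-1},v).
\end{equation}
This proves uniqueness. If we change only $F_i$, then only the factors $i$ and $i+1$ change. Their product is unaltered by Corollary~\ref{cortwo} applied to $G=F_{i+1}/F_{i-1}$. By Lemma~\ref{lemlink} the local expressions (\ref{flag}) therefore agree on overlaps, and they define a global $\delta$-form.

Property (2) is clear, as are closedness and the claims about degrees. For (1) we pull back a flag, and for (3) we use a flag through $S$. The annihilators of a flag in $E$ form a flag in $E^\vee$ with the dual graded pieces. Flags in $E$ and $E'$ give a lexicographic flag in $E\otimes E'$ whose graded pieces are the tensor products of theirs. These identifications are isometric, as we see in each fibre from adapted orthogonal bases and continuity in the norm. The last two formulae follow.
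\end{proof}

\section{Transgression}\label{sectrans}

\subsection{The form attached to a flag}

Let $E$ have a flag $F$ on all of $X$, and let $v,w$ be piecewise smooth metrics. On $F_i/F_{i-1}$ their difference $u_i=w-v$ is a piecewise smooth function, with $\dd u_i=x_i(w)-x_i(v)$. We put
\begin{equation}\label{tau}
\tau_F(v,w)=\sum_{i=1}^ru_i\prod_{j<i}\bigl(1+x_j(w)\bigr)\prod_{j>i}\bigl(1+x_j(v)\bigr).
\end{equation}
After applying $\dd$ the sum telescopes, so that
\begin{equation}\label{ddtau}
\dd\tau_F(v,w)=c(E,w)-c(E,v).
\end{equation}
For a closed set $K$, we write $\alpha\equiv_K\beta$ if $\alpha-\beta=d'\gamma+d''\gamma'$ for some $\delta$-forms $\gamma,\gamma'$ supported in $K$.

\begin{lemma}\label{lemtau}
Let $v,w,z$ be piecewise smooth metrics which agree outside a closed set $K$. Then $\tau_F(v,w)$ is supported in $K$, and

{\rm (1)} $\tau_F(v,w)+\tau_F(w,z)\equiv_K\tau_F(v,z)$;

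{\rm (2)} $\tau_F(v,w)\equiv_K\tau_{F'}(v,w)$ if $F$ and $F'$ are linked on $X$.
\end{lemma}
\begin{proof}
The claim about the support is clear. For (1), we read (\ref{tau}) as a sequence of moves on $r$ metrized line bundles. A move adds a function $u$ to the metric of one of them, and contributes $u$ times the product of the current total Chern forms of the others. Consecutive moves $u,u'$ on the same line bundle contribute the same as the single move $u+u'$. Interchanging consecutive moves on different line bundles changes the total by $\pm[u,u']$ times a closed form, which is $\equiv_K0$ by (\ref{bracket}). These operations turn the left side of (1) into the right side.

For (2) we may assume that $F,F'$ differ only at step $i$. Take $G=F_{i+1}/F_{i-1}$, $L=F_i/F_{i-1}$ and $L'=F'_i/F_{i-1}$. We use the notation of Section~\ref{secchern}, with subscript $0$ for $v$ and $1$ for $w$. Let $u,t,u',t'$ be the functions $w-v$ on $L,G/L,L',G/L'$ respectively, so that $u+t=u'+t'$. By Corollary~\ref{cortwo}, only the terms $i$ and $i+1$ of (\ref{tau}) can differ for the two flags. Hence $\tau_F-\tau_{F'}$ is a closed form times
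\[
D=u\,b_0+t\,a_1-u'b_0'-t'a_1'.
\]
Put $p=u-u'$. By the last part of Lemma~\ref{lemlines}, near $\Delta$ each primed quantity equals the unprimed one. So $p$ and $D$ vanish near $\Delta$.

On $X\setminus\Delta$ we have $t=u'+\psi_1-\psi_0$ and $t'=u+\psi_1-\psi_0$. The first two identities in (\ref{ab}) then give
\[
D=u'\dd u-u\,\dd u'+p\,\dd\psi_0+(\psi_1-\psi_0)(a_1-a_1').
\]
The third gives $\psi_1(a_1-a_1')=0$. Since $a_1-a_1'=a_0-a_0'+\dd p$, it also gives $\psi_0(a_1-a_1')=\psi_0\,\dd p$. Therefore
\[
D=[p,q]=d'(p\,d''q)+d''(q\,d'p),\qquad q=\psi_0-u'.
\]
The forms $p\,d''q$ and $q\,d'p$ vanish near $\Delta$ and outside $K$, because $p$ does. They extend by zero across $\Delta$, and $D\equiv_K0$ on $X$.
\end{proof}

\subsection{Bott--Chern classes}

When there is no global flag, we change the metric on one small set at a time. The next lemma plays the part of a convex combination of hermitian metrics.

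\begin{lemma}\label{leminterp}
Let $v,w$ be elementary metrics and $\rho$ a cutoff. For every sufficiently large $N$ there is an elementary metric $I_\rho(v,w)$ which equals $v$ where $\rho=0$, and equals $w$ where $\rho=1$ or $v=w$. Its value at $x$ depends only on $N$, $\rho(x)$ and the norms $v,w$ at $x$.
\end{lemma}
\begin{proof}
Let $r\chi$ be the function $w-v$ on $\det E$. Put $\theta=N(2\rho-1)$ and $\theta^\pm=\max(\pm\theta,0)$. An elementary metric is locally at bounded distance from the metric for which a given frame is orthonormal. So for large $N$ we have $|v-w+\chi|\le N$ on nonzero vectors over a neighbourhood of $\supp\rho$. On that neighbourhood define
\[
I_\rho(v,w)=\min\bigl(v+\theta^+,\ w-\chi+\theta^-\bigr)+\rho\chi.
\]
This is $v$ where $\rho=0$, so we can extend it by $v$. It is $w$ where $\rho=1$. Where $v=w$ we have $\chi=0$, and we use $\min(\theta^+,\theta^-)=0$.

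Locally, let $\phi,\phi'$ be the piecewise smooth terms in (\ref{elem}) for $v,w$. By (\ref{minors}) the function $\chi-\phi'+\phi$ is piecewise linear. Thus $v$ and $w-\chi$ both have the form (\ref{elem}) with the same $\phi$, and the displayed metric is elementary.
\end{proof}

Call a pair $(v,w)$ of elementary metrics \emph{small} if they agree outside a compact subset of an open set on which $E$ has a flag $F$. Then $\tau_F(v,w)$ extends by zero to $X$. We write $B_c(X)$ for the compactly supported $\delta$-forms.

\begin{theorem}\label{thmbc}
{\rm (1)} There are unique classes
\[
\tilde c(v,w)\in B_c(X)/\bigl(d'B_c(X)+d''B_c(X)\bigr),
\]
defined for elementary metrics on $E$ which agree outside a compact set, such that $\tilde c(v,w)+\tilde c(w,z)=\tilde c(v,z)$ and such that for a small pair $\tilde c(v,w)$ is represented by $\tau_F(v,w)$, for any flag $F$ as above. They obey $\dd\tilde c(v,w)=c(E,w)-c(E,v)$.

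{\rm (2)} If $X$ is paracompact then $c(E,w)-c(E,v)\in\dd B(X)$ for any two elementary metrics $v,w$.
\end{theorem}
\begin{proof}
We first describe how to subdivide a pair. Let $v,w$ agree outside a compact set $K$. Given an open cover of $K$, choose cutoffs $\rho_1,\dots,\rho_m$, each supported in a member of the cover, such that the sets $\{\rho_j=1\}$ cover $K$. Put
\begin{equation}\label{chain}
w_0=v,\qquad w_j=I_{\rho_j}(w_{j-1},w).
\end{equation}
Then $w_m=w$, all the $w_j$ agree outside $K$, and $w_{j-1},w_j$ agree outside $\supp\rho_j$.

Suppose that $F,F'$ are two flags near $K$. Subdivide using open sets on which they are linked. Both parts of Lemma~\ref{lemtau} then show that $\tau_F(v,w)$ and $\tau_{F'}(v,w)$ have the same class. So each small pair has a well-defined class $T(v,w)$. Subdivision also joins any pair in (1) by a chain of small pairs, and $\tilde c$ must be the sum of $T$ along the chain. Since $T(w,v)=-T(v,w)$ by Lemma~\ref{lemtau}, it remains to show that this sum is zero for a closed chain $v_0,v_1,\dots,v_l=v_0$.

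Let $v_{j-1},v_j$ agree outside a compact set $K_j\subset U_j$, where $E$ has a flag on $U_j$. Take a cutoff $\rho$ supported in an open set with a flag, and such that for each $j$ its support is either inside $U_j$ or disjoint from $K_j$. Put $v'_j=I_\rho(v_j,v_0)$, with the same $N$ for all $j$. This is again a closed chain at $v_0$, and $v'_{j-1},v'_j$ agree outside $K_j$. We claim that
\begin{equation}\label{square}
T(v_{j-1},v_j)+T(v_j,v_j')=T(v_{j-1},v_{j-1}')+T(v'_{j-1},v'_j).
\end{equation}
If $\supp\rho\subset U_j$, both sides equal $T(v_{j-1},v_j')$ by Lemma~\ref{lemtau}(1). Suppose instead that $\supp\rho$ misses $K_j$. The primed and unprimed metrics agree near $K_j$, so the two outer terms of (\ref{square}) are represented by the same form. The metrics with indices $j-1$ and $j$ agree near $\supp\rho$, so the same holds for the two inner terms. This proves the claim.

Summing (\ref{square}) over $j$ shows that the two closed chains have the same total. The new chain is constant on $\{\rho=1\}$ and wherever the old one was constant. Finitely many sets $\{\rho=1\}$ of this kind cover $\bigcup_jK_j$. After finitely many repetitions we reach the constant chain, whose total is zero. This proves existence in (1), and the formula for $\dd\tilde c$ follows from (\ref{ddtau}).

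For (2) we may assume that $X$ is $\sigma$-compact. Choose a sequence of cutoffs with locally finite supports, each inside an open set with a flag $F^j$, such that the interiors of the sets $\{\rho_j=1\}$ cover $X$. The sequence (\ref{chain}) is locally eventually equal to $w$. The sum $\sum_j\tau_{F^j}(w_{j-1},w_j)$ is locally finite, and its image under $\dd$ is $c(E,w)-c(E,v)$.
\end{proof}

\section{The Poincar\'e--Lelong formula}\label{secgreen}

Let $E$ have rank $r\ge1$. A section $s$ is \emph{regular} if near each point of its zero locus $Z$ its components in some frame form a regular sequence. On $X\setminus Z$ it spans a line subbundle, with quotient $Q=E/\CO s$ of rank $r-1$. For a piecewise smooth metric $v$ we define a $\delta$-form on $X\setminus Z$ by
\begin{equation}\label{green}
g(v)=v(s)\,c_{r-1}(Q,v)=v(s)\sum_{j=0}^{r-1}\bigl(-\dd v(s)\bigr)^j\wedge c_{r-1-j}(E,v).
\end{equation}
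The second expression follows from Theorem~\ref{thmchern}(3). The same property gives
\begin{equation}\label{ddg}
\dd g(v)=c_r(E,v)\quad\text{on }X\setminus Z.
\end{equation}

\begin{theorem}\label{thmgreen}
Let $s$ be a regular section of a vector bundle of rank $r$ with piecewise smooth metric $v$. Then $g(v)$ is a Green $\delta$-form for $Z$. More precisely, for every compactly supported $\eta\in B^{n-r,n-r}(X)$,
\[
\int_{X\setminus Z}g(v)\wedge\dd\eta=\int_Xc_r(E,v)\wedge\eta-\int_Z\eta.
\]
\end{theorem}
\begin{proof}
The form $\zeta=\dd\eta$ is closed, and by (D4) its support is a compact subset of $X\setminus Z$. By a partition of unity applied to $\eta$, the assertion is local on $X$. On an open set disjoint from $Z$ it follows from (\ref{ddg}), (\ref{bracket}) and (D3). So we may assume that $E$ has a frame $e_1,\dots,e_r$ and that $s=\sum_if_ie_i$, where $f_r,\dots,f_1$ is a regular sequence. In particular $f_r$ is not a zero divisor.

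Let $v_0$ be the metric for which the frame is orthonormal, and let $F_i=\langle e_1,\dots,e_i\rangle$. Then $c(E,v_0)=1$, so $g(v_0)$ is the form in (D5) and
\[
\int g(v_0)\wedge\zeta=-\int_Z\eta.
\]
Let $\tau$ be the component of $\tau_F(v_0,v)$ of bidegree $(r-1,r-1)$. It is a $\delta$-form on all of $X$, so (\ref{ddtau}) and (D3) give
\[
\int\tau\wedge\zeta=\int c_r(E,v)\wedge\eta.
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\int_{X\setminus Z}\bigl(g(v)-g(v_0)-\tau\bigr)\wedge\zeta=0.
\end{equation}

We do this by linking $F$ to a flag through $s$ on a modification of $X$. Let $\pi:X'\to X$ be the blow-up of the product of the ideals $J_i=(f_i,\dots,f_r)$, $1\le i\le r$. It is projective and is an isomorphism over $\{f_r\ne0\}$, and $f_r$ is not a zero divisor on $X'$. Hence $X'$ is a space of dimension $n$. Each $J_i$ becomes invertible on $X'$. Dividing the image of $s$ in $E/F_{i-1}$ by a local generator of $J_i$ gives a nowhere vanishing section, and these sections span a line subbundle. Let $H_i\subseteq\pi^*E$ be its preimage, a subbundle of rank $i$ containing $F_{i-1}$.

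Where $f_r\ne0$ we have $H_i=\langle e_1,\dots,e_{i-1},s\rangle$. Thus $H_i\subset H_{i+1}$ there, and so everywhere, as $f_r$ is not a zero divisor. The flags
\[
F_1\subset\dots\subset F_j\subset H_{j+1}\subset\dots\subset H_r,\qquad 0\le j\le r-1,
\]
form a chain of adjacent flags from $H$ to $F$ on all of $X'$.

Now work on $Y=X'\setminus\pi^{-1}(Z)$, where $H_1=\CO s$ and $H$ induces a flag $\bar H$ in $Q$. Let $\sigma$ be the component of $\tau_{\bar H}(v_0,v)$ of bidegree $(r-2,r-2)$, with $\sigma=0$ if $r=1$. This is its component of highest degree, and $\dd\sigma=c_{r-1}(Q,v)-c_{r-1}(Q,v_0)$. We use Lemma~\ref{lemtau}(2) and (\ref{tau}) for the first line below, and (\ref{bracket}) for the second:
\begin{align*}
\pi^*\tau&\equiv_Y\bigl(v(s)-v_0(s)\bigr)c_{r-1}(Q,v_0)+\dd v(s)\wedge\sigma\\
&\equiv_Y\bigl(v(s)-v_0(s)\bigr)c_{r-1}(Q,v_0)+v(s)\,\dd\sigma\\
&=\pi^*\bigl(g(v)-g(v_0)\bigr).
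\end{align*}
The form $\pi^*\zeta$ is closed, and has compact support in $Y$ because $\pi$ is proper. By (D3), the pull-back of the integrand in (\ref{goal}) has integral zero. By (D4) that integrand is supported in $\{f_r\ne0\}$, over which $\pi$ is an isomorphism. This proves (\ref{goal}).
\end{proof}

\section{Approachable metrics}\label{seccont}

The minimum of two smooth functions need not have a polyhedral corner locus. For this reason an orthogonal sum of smoothly metrized line bundles need not satisfy Definition~\ref{defmet}. Lemma~\ref{lemlines} used only continuity, however, and we can include such metrics by passing to currents.

Following \cite[\S5.6]{CLD}, a function is \emph{locally approachable} if it is locally a difference of two uniform limits of smooth plurisubharmonic functions. These functions include the smooth ones and are stable under finite minima. For such functions the current $\dd u_1\wedge\dots\wedge\dd u_j$ is defined locally as the limit of the corresponding products for any such approximations. It is symmetric and multilinear in the $u_i$. If $T$ is a product of this kind and $\zeta$ is a compactly supported smooth form of complementary degree, then $f\mapsto\langle T,f\zeta\rangle$ extends to a signed Radon measure \cite[\S\S5.4--5.6]{CLD}.

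We call a metric \emph{approachable} if $v(s_1\wedge\dots\wedge s_j)$ is locally approachable for all pointwise independent local sections. This passes to subbundles and quotients by (\ref{quot}). By (\ref{minors}) it holds for every metric of the form (\ref{elem}) with $\phi$ and the $\phi_a$ locally approachable. In particular it holds for all subquotients of orthogonal sums of smoothly metrized line bundles.

\begin{proposition}\label{propcont}
For an approachable metric, the current obtained by expanding (\ref{flag}) does not depend on the flag. It therefore defines global Chern currents $c_j(E,v)$.
\end{proposition}
\begin{proof}
As before, it is enough to compare adjacent flags. Near $\Delta$ their graded pieces have the same local weights by Lemma~\ref{lemlines}. Away from $\Delta$, multilinearity shows that the difference is a sum of currents $\dd\psi\wedge T$, where $T$ is a product containing the factor $\dd(v(s)-v(s'))$. By Lemma~\ref{lemlines} the function $v(s)-v(s')$ is linear on $\{\psi>0\}$, so $T$ vanishes there.

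Working locally, let $\psi_m\to\psi$ be smooth approximations as above, and let $\eta$ be a smooth test form. Let $\mu$ be the measure $f\mapsto\langle T,f\,\dd\eta\rangle$. The products converge for every choice of approximations, so we may pass to the limit in $T$ first. Stokes' formula then gives
\[
\langle\dd\psi\wedge T,\eta\rangle=\lim_m\,\langle T,\psi_m\,\dd\eta\rangle=\int\psi\,d\mu.
\]
This is zero because $\mu$ is supported in $\{\psi=0\}$.
\end{proof}

\section{Examples}\label{secex}

In this section $k$ is algebraically closed and nontrivially valued. We identify a $\delta$-form of top degree with the measure it defines.

\subsection{Model metrics}

Let $X$ be the analytification of a projective variety, and let $\CX$ be a flat projective model with reduced special fibre. Each component $Y$ of the special fibre determines a point $\xi_Y\in X$. For line bundles on $\CX$, the product of $n$ first Chern forms is the sum of the Dirac measures $\delta_{\xi_Y}$, weighted by the intersection numbers on $Y$ \cite{CLD,GK}. This extends to any rank.

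\begin{proposition}
Let $\CE$ be a vector bundle on $\CX$ with generic fibre $E$ and model metric $v$. If $P$ is a polynomial in Chern classes, homogeneous of weighted degree $n$, then
\[
P(c(E,v))=\sum_Y\deg\bigl(P(c(\CE))\cap[Y]\bigr)\,\delta_{\xi_Y}.
\]
For every piecewise smooth metric $w$ on $E$, the integral of $P(c(E,w))$ is the Chern number $\deg P(c(E))$.
\end{proposition}
\begin{proof}
Choose a flag over the function field and take its closure in the flag bundle of $\CE$. After a finite modification, given by the reduced fibre theorem, we get a projective birational map $\pi:\CX'\to\CX$ such that $\CX'$ has reduced special fibre and $\pi^*\CE$ has a flag. The flag is locally split on $\CX'$, so the induced metrics on its graded pieces are their model metrics. The formula for $\pi^*\CE$ now follows from (\ref{flag}) and the case of line bundles.

By (D4) both measures are carried by the open set on which $\pi$ is an isomorphism. Each $\xi_Y$ lies in this set, so exactly one component of the special fibre of $\CX'$ dominates $Y$, and it does so birationally. The other components have images of dimension less than $n$. The first claim follows from the projection formula.

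For the second, $\pi^*P(c(E,w))$ is a polynomial in the first Chern forms of the graded pieces. By (D3) its integral does not depend on their metrics, and for model metrics it is the intersection number on the generic fibre.
\end{proof}

\subsection{A bundle of rank two on the torus}

Let $X$ be the analytic torus of dimension two, with tropical coordinates $t_1,t_2$. Give $\CO^3$ the orthogonal metric with weights $t_1,t_2,0$, and let $E$ be the kernel of the sum map $\CO^3\to\CO$. The weights are linear, so $c(\CO^3)=1$. The quotient has weight $M=\max(t_1,t_2,0)$. Theorem~\ref{thmchern}(3) gives $c(E)=(1+\dd M)^{-1}$, so that
\[
c_1(E)=-\dd M,\qquad c_2(E)=(\dd M)^2.
\]
The latter is the self-intersection of a tropical line, namely the unit mass at the Gauss point.

We can instead use the flag spanned by $(1,-1,0)$, which has weight $m=\min(t_1,t_2)$. The determinant of $E$ has weight $t_1+t_2-M$, and $(\dd m)^2=0$. Thus (\ref{flag}) gives
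\[
c_2(E)=\dd m\wedge(-\dd M-\dd m)=(-\dd m)\wedge\dd M.
\]
This is the stable intersection of the diagonal $t_1=t_2$ with the tropical line, which is the same unit mass.

\subsection{A point in the projective plane}

Let $X$ be the analytic projective plane, $E=\CO(1)\oplus\CO(1)$ with its standard model metric, and $s=(z_1,z_2)$. Then $Z$ is the point $[1:0:0]$. Put $t_i=\nu(z_i/z_0)$, $m=\min(t_1,t_2)$ and $h=c_1(\CO(1))$. We have $v(s)=\max(m,0)$, and $c_2(E)=h^2$ is the unit mass at the Gauss point. Formula (\ref{green}) reads
\[
g=v(s)\bigl(2h-\dd v(s)\bigr).
\]
The factor $v(s)$ vanishes where $m\le0$, and $h$ vanishes where $m>0$. So $g$ is the ray $t_1=t_2=t\ge0$ with coefficient $t$. Take $\eta=\Phi(m)$, where $\Phi$ is smooth and is constant near each of $\pm\infty$. Theorem~\ref{thmgreen} becomes
\[
\int_0^\infty t\,\Phi''(t)\,dt=\Phi(0)-\Phi(\infty),
\]
whose right side is the value of $\eta$ at the Gauss point minus its value at $Z$.

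\end{document}
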